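# The optimal order in the determination of the rank of webs

Claude

*Autonomous unpublished manuscript*

**Résumé.** Le rang d'un $d$-tissu de codimension un de $(\mathbb C^n,0)$ se lit sur ses relations abéliennes formelles d'ordre $\pi(n,d+1)$, où $\pi$ désigne le nombre de Castelnuovo. Cet ordre est optimal pour tous $d>n\ge2$. Pour $n=2$, ceci corrige un énoncé de O. Ripoll.

**Abstract.** We show that the rank of a codimension one $d$-web in $(\mathbb C^n,0)$ is the corank of the matrix obtained by differentiating the abelian equation up to order $\pi(n,d+1)$, where $\pi$ is Castelnuovo's number. This order is optimal for all $d>n\ge 2$. In the plane, the curvature of Hénaut's connection must therefore be differentiated $d(d-3)/2$ times. The order $d-3$ stated by Ripoll suffices for generic webs, but fails in general for every $d\ge4$, and no other universal square matrix can replace his. We also determine which sequences of ranks occur under successive differentiation.

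## Abridged version

Let $\mathcal W$ be a non singular codimension one $d$-web in $(\mathbb C^n,0)$, of rank $r$. Let $\rho_h$ be the generic dimension of its space of formal abelian relations of order $h$; it is the corank of an explicit matrix $M_h$. Our main result (Theorem 1) is the inequality
$$r\le\rho_h\le\max\big(r,\ \pi(n,d+1)-h\big)\qquad\text{for } h\ge\Big\lfloor\frac{d-1}{n-1}\Big\rfloor .$$
For each $(n,d)$, one linear web of rank zero attains the upper bound at all these orders.

In the plane, put $\pi_d=\frac12(d-1)(d-2)$, and let $K_j$ be the matrix of covariant derivatives of order at most $j$ of the curvature. Then $r=\operatorname{corank}K_{\pi_d-1}$, and no smaller index works for all webs (Theorem 2). Ripoll's determinant $\det K_{d-3}$ is generically non zero, but for $d\ge4$ no single differential polynomial detects the existence of an abelian relation (Theorem 3). The increments of $\operatorname{rank}K_j$ form the Hilbert function of an artinian quotient of a polynomial ring in two variables, and every such function occurs (Theorem 4).

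## 1. Introduction to the rank of webs

Let $\mathcal O=\mathbb C\{x_1,\dots,x_n\}$, with maximal ideal $\mathfrak m$ and fraction field $\mathbb K$. Ranks of matrices over $\mathcal O$ are taken over $\mathbb K$, and the corank is the number of columns minus the rank.

Let $d>n\ge2$. A non singular $d$-web $\mathcal W$ is given by the level sets of $F_1,\dots,F_d\in\mathfrak m$, any $n$ of the $dF_i(0)$ being independent. Its *rank* $r$ is the dimension of the space of *abelian relations*
$$\mathcal A=\Big\{(g_i)\in (t\,\mathbb C\{t\})^d:\ \sum_i g_i(F_i)=0\Big\}.$$
By the theorems of Bol and Chern (*cf.* [2]), $r$ is at most
$$\pi(n,d)=\sum_{h\ge1}\max\big(0,\ d-1-h(n-1)\big).$$
We put $m=\lfloor (d-1)/(n-1)\rfloor$, so that $\pi(n,d+1)=\pi(n,d)+m$. Note that $\pi(2,d)=\pi_d$.

**• Formal abelian relations.** The chain rule defines $c^\alpha_{i,a}\in\mathcal O$ by
$$\partial^\alpha\big(g(F_i)\big)=\sum_{a=1}^{|\alpha|}c^\alpha_{i,a}\,g^{(a)}(F_i),$$
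with $c^\alpha_{i,a}=0$ for $a>|\alpha|$. Let $M_h=(c^\alpha_{i,a})$, with rows indexed by $1\le|\alpha|\le h$ and columns by $1\le i\le d$, $1\le a\le h$. Put $\rho_h=\operatorname{corank}M_h$ and $\rho_0=0$. At any point, the kernel of $M_h$ consists of the $d$-tuples of $h$-jets of first integrals, modulo constants, with sum zero. Thus $\rho_h$ is an invariant of $\mathcal W$.

Up to a shift of index, this is the sequence studied by Dufour and Lehmann [3]. For ordinary webs, a class that includes all planar webs, they show that it eventually decreases to $r$. Their algorithm stops when an auxiliary curvature vanishes. We determine the exact number of steps needed in the worst case.

**• The connection of a planar web.** For $n=2$ we use coordinates $(x,y)$ with $\partial_yF_i(0)\ne0$. The web is then presented by the equation $\prod_i(y'-p_i)=0$, where $p_i=-\partial_xF_i/\partial_yF_i$. Hénaut [8] attaches to it a bundle $E$ of rank $\pi_d$ with a connection $\nabla$, whose space $E^\nabla$ of horizontal sections is $\mathcal A$. In an adapted basis, all rows of the curvature matrix vanish except the first, which we view as a section $k$ of $E^*$.

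If $\gamma_xdx+\gamma_ydy$ is the connection matrix, then $\nabla_xk=\partial_xk-k\gamma_x$ and $\nabla_yk=\partial_yk-k\gamma_y$. Let $K_j$ be the matrix with rows
$$\nabla_x^a\nabla_y^bk,\qquad a+b\le j.$$

The square matrix $K_{d-3}$ is Ripoll's matrix $(k_{m\ell})$. Théorème 2 of [11], also Theorem 7.1 of [12], asserts that $\operatorname{Ker}K_{d-3}=\mathcal O\otimes E^\nabla$, and hence that $r=\operatorname{corank}K_{d-3}$. The proof extends vectors of this kernel to horizontal sections. That step requires the kernel to be stable under $\nabla$, which fails in the example of Section 3. For $d=4$, invariant conditions for each value of the rank were given by Goldberg and Lychagin [6].

## 2. Determination of the rank: general case

**Theorem 1 (Optimal order).** *Let $\mathcal W$ be a non singular $d$-web of rank $r$ in $(\mathbb C^n,0)$.*

*(a) For every $h\ge m$,*
$$r\le\rho_h\le\max\big(r,\ \pi(n,d+1)-h\big).\tag{1}$$
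*If moreover $\rho_h=r$, then taking jets identifies $\mathcal O\otimes_{\mathbb C}\mathcal A$ with $\operatorname{Ker}M_h\subset\mathcal O^{dh}$. In particular, $r=\operatorname{corank}M_{\pi(n,d+1)}$.*

*(b) If $\mathcal W$ is obtained by deleting one foliation from a $(d+1)$-web of rank $\pi(n,d+1)$, the upper bound in (1) is attained for every $h\ge m$.*

*(c) For all $d>n\ge2$ there is such a web which is linear and has rank $0$. Thus the order $\pi(n,d+1)$ cannot be lowered.*

**• The conormals.** In the following lemma, (a) is due to Castelnuovo and (b) to Treger [13]. We include a proof.

**Lemma 1.** *Let $\ell_1,\dots,\ell_d$ be vectors in $n$-space over $\mathbb C$ or $\mathbb K$, any $n$ of them independent. Let $S$ be the polynomial ring in $\xi_1,\dots,\xi_n$ over that field, and let $I_h\subset S_h$ consist of the forms of degree $h$ vanishing at every $\ell_i$. Then:*

*(a) $\dim S_h/I_h\ge\min(d,\,h(n-1)+1)$;*

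*(b) $I_{h+1}=S_1I_h$ whenever $h(n-1)\ge d$.*

*Proof.* Given $\ell_i$ and at most $h(n-1)$ of the other vectors, some product of $h$ linear forms vanishes at the latter and not at $\ell_i$. This gives (a).

For (b), let $\varphi$ be a linear form on $S_{h+1}$ vanishing on $S_1I_h$. The evaluations at the $\ell_i$ span the dual of $S_h/I_h$. So there are vectors $v_i$ with
$$\varphi(\xi f)=\sum_i\xi(v_i)f(\ell_i)\qquad(\xi\in S_1,\ f\in S_h).$$
From $\varphi(\xi\cdot\xi'f)=\varphi(\xi'\cdot\xi f)$ we get $\sum_if(\ell_i)\,\ell_i\wedge v_i=0$ for all $f\in S_{h-1}$.

Fix $i$ and a set $T$ of $n-2$ other indices. There remain $d-n+1\le(h-1)(n-1)$ vectors, so we can choose $f$ vanishing at them and not at $\ell_i$. It follows that $\big(\bigwedge_{j\in T}\ell_j\big)\wedge\ell_i\wedge v_i=0$. As $T$ is arbitrary, $v_i$ is a multiple of $\ell_i$. Hence $\varphi$ is a combination of evaluations, and vanishes on $I_{h+1}$. ∎

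From now on $\ell_i\in\mathcal O^n$ is the gradient of $F_i$, and $S$ and $I$ are taken over $\mathbb K$.

**• The differential module.** Let $N$ be the free $\mathcal O$-module on symbols $e_{i,a}$, for $1\le i\le d$ and $a\ge1$. Let $N_h$ be the span of those with $a\le h$. Vector fields act on $N$ by
$$X(fe_{i,a})=X(f)\,e_{i,a}+f\,X(F_i)\,e_{i,a+1},$$
and the coordinate fields $\partial_j$ commute. The rows $\sigma_\alpha=\sum c^\alpha_{i,a}e_{i,a}$ satisfy
$$\partial_j\sigma_\alpha=\sigma_{\alpha+1_j},\qquad \sigma_\alpha\equiv\sum_i\ell_i^\alpha\, e_{i,|\alpha|}\pmod{N_{|\alpha|-1}}.\tag{2}$$
Put $Q_h=N_h/\langle\sigma_\alpha:1\le|\alpha|\le h\rangle$ and $Q=\varinjlim Q_h$. Then $\operatorname{Ker}M_h=Q_h^*$ and $\rho_h=\dim\mathbb K\otimes Q_h$. Each vector field induces maps $Q_h\to Q_{h+1}$, and $Q$ carries a flat connection.

The next lemma is a form of Hénaut's theorem that abelian relations form a local system [7].

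**Lemma 2.** *The natural map $Q_{h-1}\to Q_h$ is onto if $h(n-1)\ge d-1$. The module $Q$ is free of rank $r$, and $Q^*=\mathcal O\otimes\mathcal A$.*

*Proof.* For such $h$, the matrix $(\ell_i^\alpha)_{|\alpha|=h}$ has rank $d$ at the origin, by Lemma 1(a). With (2), this gives surjectivity. So $Q$ is finitely generated.

Suppose there is a non zero relation among a minimal system of generators of $Q$. Choose one for which the least vanishing order of the coefficients is as small as possible. This order is positive, and applying a suitable $\partial_j$ lowers it, a contradiction. So $Q$ is free.

By Frobenius' theorem, $Q^*$ has a horizontal basis. A horizontal section is a family $(f_{i,a})$ with $df_{i,a}=f_{i,a+1}dF_i$ and $\sum_i f_{i,1}dF_i=0$. This means that $f_{i,a}=g_i^{(a)}(F_i)$ for a unique $(g_i)\in\mathcal A$. ∎

*Proof of Theorem 1.* (a) Let $J_h\subset S_h$ consist of the leading forms $\sum_{|\alpha|=h}u_\alpha\xi^\alpha$ of the relations
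$$\sum_{1\le|\alpha|\le h}u_\alpha\sigma_\alpha=0,\qquad u_\alpha\in\mathbb K.$$
By (2), $J_h\subset I_h$. Differentiating a relation gives $S_1J_h\subset J_{h+1}$. Moreover $\operatorname{rank}M_h-\operatorname{rank}M_{h-1}=\dim S_h/J_h$, so
$$\rho_h-\rho_{h-1}=(d-\dim S_h/I_h)-\dim I_h/J_h.\tag{3}$$
Lemma 1(a) now gives $\rho_m\le\pi(n,d)$.

For $h>m$ we have $h(n-1)\ge d$, and (3) becomes
$$\rho_{h-1}-\rho_h=\dim I_h/J_h.\tag{4}$$
If this number is zero, Lemma 1(b) gives $I_{h+1}=S_1J_h\subset J_{h+1}$, so the next one is zero too. Hence $(\rho_h)_{h\ge m}$ decreases strictly until it reaches its limit, which is $r$ by Lemma 2. Therefore
$$r\le\rho_h\le\max\big(r,\ \pi(n,d)-(h-m)\big),$$
which is (1).

If $\rho_h=r$, the surjection $Q_h\to Q$ has torsion kernel. So $Q_h^*=Q^*=\mathcal O\otimes\mathcal A$.

(b) Mark the objects attached to the $(d+1)$-web with a tilde. For $h\ge m$ we have $(h+1)(n-1)\ge d$, so $\widetilde Q_h\to\widetilde Q$ is onto by Lemma 2. Thus $\widetilde\rho_h\ge\pi(n,d+1)$. The matrix $M_h$ is $\widetilde M_h$ with $h$ columns deleted, so $\rho_h\ge\pi(n,d+1)-h$. Also $\rho_h\ge r$, by (a).

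(c) There is a smooth irreducible nondegenerate curve $C\subset\mathbb P^n$ of degree $d+1$ and genus $\pi(n,d+1)$. For $n=2$, take any smooth plane curve of this degree. For $n\ge3$, take a nonspecial linearly normal curve if $d+1<2n$, a canonical curve if $d+1=2n$, and a Castelnuovo curve if $d+1>2n$ [1, Ch. III, §2].

A hyperplane near a general one cuts $C$ transversally in points $P_0,\dots,P_d$, any $n$ of them independent. The maps $P_i$ define a non singular linear $(d+1)$-web on the dual space. By Abel's theorem, $\omega\mapsto(P_i^*\omega)_i$ embeds $H^0(C,\Omega^1)$ in its space of abelian relations, written in differential form. By the Bol–Chern bound, this embedding is onto.

Delete the foliation $P_0$. An abelian relation of the remaining web comes from a form $\omega$ with $P_0^*\omega=0$. Since $C$ is irreducible, $\omega=0$. ∎

A dimension count close to the one in (b) is used by Fazoli and Pereira [5] for another purpose, namely to find differential equations for the components of abelian relations.

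## 3. Determination of the rank: planar case

From now on $n=2$, so $m=d-1$.

**• Comparison with the connection.** For $h\le d-1$, the matrix $(\ell_i^\alpha)_{|\alpha|=h}$ has rank $h+1$ at the origin. Hence $Q_h$ is free, and $Q_{d-2}\to Q_{d-1}$ is an isomorphism of free modules of rank $\pi_d$.

Hénaut's system expresses that forms $\omega_i=f_i\,dF_i$ with $\sum\omega_i=0$ are closed; in [8] and [11] these tuples are parametrized by Lagrange interpolation. The bundle $E$ consists of the formal solutions of order $d-2$. Using the transverse derivatives of $f_i=f_{i,1}$ as coordinates, we get $E=\operatorname{Ker}M_{d-1}$. The connection is the Spencer operator
$$(f_{i,a})_{a\le d-1}\longmapsto(df_{i,a}-f_{i,a+1}dF_i)_{a\le d-2},$$
followed by the inverse of the isomorphism $E\to\operatorname{Ker}M_{d-2}$. Dually, $E^*=Q_{d-2}=Q_{d-1}$, and $\nabla_X$ is the map $Q_{d-2}\to Q_{d-1}$ induced by $X$.

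Let $V_j\subset E^*$ be the row module of $K_j$, with $V_j=0$ for $j<0$. The image of $[\nabla_x,\nabla_y]$ on $E^*$ is exactly $V_0=\mathcal Ok$. Consequently $\nabla_XV_j\subset V_{j+1}$.

**Proposition 1.** *For $j\ge0$, we have $Q_{d+j}\simeq E^*/V_j$. In particular, $\operatorname{corank}K_j=\rho_{d+j}$.*

*Proof.* For $h\ge d-2$, the natural surjections $\iota_h:E^*\to Q_h$ satisfy $X\iota_h=\iota_{h+1}\nabla_X$. Hence
$$\iota_d[\nabla_x,\nabla_y]=[\partial_x,\partial_y]\,\iota_{d-2}=0.$$
So $\iota_d(k)=0$, and differentiating gives $\iota_{d+j}(V_j)=0$. It remains to find a left inverse of the surjection $E^*/V_j\to Q_{d+j}$.

For each $i$, choose a frame of commuting vector fields $X_i,Y_i$ with $X_iF_i=0$ and $Y_iF_i=1$. Define an $\mathcal O$-linear map $\theta:N\to E^*$ by $\theta(e_{i,a})=\nabla_{Y_i}^{a-1}[e_{i,1}]$. On $N_{d-1}$ it is the quotient map. We claim that
$$\theta(Xv)-\nabla_X\theta(v)\in V_{a+1-d}\qquad(v\in N_a).\tag{5}$$
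The left side is $\mathcal O$-linear in both $X$ and $v$. So we may take $v=e_{i,a}$, and $X=Y_i$ or $X=X_i$. For $Y_i$ it vanishes. For $X_i$ it equals $-\nabla_{X_i}\theta(e_{i,a})$, which vanishes if $a\le d-2$. For larger $a$, the claim follows by induction from
$$\nabla_{X_i}\theta(e_{i,a})\in\nabla_{Y_i}\nabla_{X_i}\theta(e_{i,a-1})+V_0 .$$

By (2), (5) and induction on $|\alpha|$, we get $\theta(\sigma_\alpha)\in V_{|\alpha|-d}$. Thus $\theta$ induces the required left inverse. ∎

**• An explicit web.** Let $p_0,\dots,p_d$ be the roots of
$$p^{d+1}-xp+y=0$$
near a point where they are distinct. They are first integrals of a linear $(d+1)$-web.

Give $x$ and $y$ the weights $d$ and $d+1$. The power sum $\sum_{i=0}^dp_i^e$ is a weighted homogeneous polynomial in $x,y$ of weight $e$. It therefore vanishes for each of the $d(d-1)/2=\pi_{d+1}$ positive integers $e$ outside the semigroup $\langle d,d+1\rangle$. By Bol's bound, these identities span the abelian relations.

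No non zero combination of them has a constant $p_0$-component. Hence *the $d$-web $\mathcal E_d$ defined by $p_1,\dots,p_d$ has rank $0$*, and Theorem 1(b) applies to it.

**Theorem 2 (Rank of a planar web).** *Let $\mathcal W$ be a non singular planar $d$-web of rank $r$.*

*(a) For $j\ge0$ we have $r\le\operatorname{corank}K_j\le\max(r,\pi_d-1-j)$. Moreover, $\operatorname{Ker}K_{\pi_d-1}=\mathcal O\otimes E^\nabla$.*

*(b) For $\mathcal E_d$ we have $\operatorname{rank}K_j=j+1$ for $0\le j<\pi_d$. So the order $\pi_d-1=d(d-3)/2$ is optimal. For this web of rank $0$, the matrix $K_{d-3}$ has corank $\frac12(d-2)(d-3)$, which is positive for every $d\ge4$.*

*(c) Let $X=\partial_x+\psi(x)\partial_y$, where $\psi$ is a polynomial of degree less than $\pi_d$. For $\psi$ outside a proper algebraic subset depending on $\mathcal W$, the square matrix with rows $k,\nabla_Xk,\dots,\nabla_X^{\pi_d-1}k$ has kernel $\mathcal O\otimes E^\nabla$.*

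*Proof.* Since $\pi_{d+1}-d=\pi_d-1$, parts (a) and (b) follow from Theorem 1 and Proposition 1.

Part (c) is a Wronskian argument along a generic curve. By (a), the $\mathbb K$-span $V$ of all the $V_j$ has dimension $s=\pi_d-r$. It suffices to show that our rows span $V$.

Adjoin indeterminates $\psi_0,\psi_1,\dots$ to $\mathbb K$, and put
$$\delta=\nabla_x+\psi_0\nabla_y+\sum_{a\ge0}\psi_{a+1}\,\partial/\partial\psi_a .$$
Let $V'$ be the span of all the $\delta^jk$ over the extended field. It is contained in the span of $V$, it is stable under $\delta$, and it is spanned by the first $\dim V'$ of these vectors.

Take the reduced echelon basis of $V'$. Suppose its entries involve some $\psi_c$, with $c$ maximal. For a basis vector $v$, the pivot entries of $\delta v$ do not involve $\psi_{c+1}$. Since $\delta v\in V'$, no entry of $\delta v$ does. Hence $\partial v/\partial\psi_c=0$ for every $v$, a contradiction.

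So the basis is defined over $\mathbb K$. From $\delta v=\nabla_xv+\psi_0\nabla_yv\in V'$ we then get $\nabla_xv,\nabla_yv\in V'$. Thus $V'\supset V$, and some $s\times s$ minor of $(\delta^jk)_{j<s}$ is a non zero element of $\mathcal O[\psi_0,\dots,\psi_{s-2}]$.

The substitution $\psi_a=\psi^{(a)}(x)$ turns $\delta^jk$ into $\nabla_X^jk$. Fix a point at which the minor is a non zero polynomial. Its non vanishing at that point is a non empty Zariski open condition on $\psi$. ∎

For $d=4$, the counterexample consists of four of the five roots of $p^5-xp+y=0$. This web has no non zero abelian relation, although Ripoll's $3\times3$ determinant vanishes identically.

## 4. The determinant and other invariants

**• What a determinant can detect.** The field $X$ in Theorem 2(c) depends on the web. The next result shows that this dependence is unavoidable. For $d=4$, the generic non vanishing of $\det M_5$ is already used in [4].

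**Theorem 3.** *(a) For every $d\ge3$, we have $\det K_{d-3}(0)\ne0$ on a non empty Zariski open set of $(2d-3)$-jets of $(F_1,\dots,F_d)$. For these webs, $r=\operatorname{corank}K_{d-3}=0$.*

*(b) For $d\ge4$, there is no polynomial $\Phi$ in the partial derivatives of the $F_i$ which vanishes identically on a web exactly when that web has positive rank.*

Taking determinants and clearing denominators in (b) gives the following consequence. No square matrix, with entries universal polynomials in the slopes $p_i$, their derivatives and the $(p_i-p_j)^{-1}$, has corank $r$ for every $d$-web.

*Proof.* (a) Put $h=2d-3$. The matrix $M_h$ is square. By Proposition 1, $\det K_{d-3}(0)\ne0$ if and only if $M_h(0)$ is invertible. So it suffices to find one web for which $M_h(0)$ is injective.

Take distinct constants $p_i$, and put
$$u_i=y-p_ix,\qquad w_i=\prod_{j\ne i}(p_i-p_j)^{-1},\qquad P=\prod_i(\partial_x+p_i\partial_y).$$
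For a parameter $\tau$, define functions $\phi_i$ by the Vandermonde system
$$\sum_iw_ip_i^c\phi_i=x^ce^{\tau x}\qquad(0\le c<d).$$
Let $F_i=u_i+\varepsilon(\phi_i-\phi_i(0))$. Then $M_h(0)$ represents the map
$$T_\varepsilon:(g_i)\longmapsto\sum_ig_i(F_i)\bmod\mathfrak m^{h+1}$$
on polynomials of degree at most $h$ without constant term.

The kernel of $T_0$ has a basis $g^{a,b}$, for $a+b\le d-3$, given by $(g^{a,b}_i)'(t)=w_ip_i^at^b$. The operator $P$ kills all functions of each $u_i$. So it induces a map $\mathfrak m/\mathfrak m^{h+1}\to\mathcal O/\mathfrak m^{d-2}$ with $PT_0=0$. If $T_0'$ is the derivative of $T_\varepsilon$ at $\varepsilon=0$, then
$$PT_0'\,g^{a,b}=P\big(e^{\tau x}x^a(y-x^2)^b\big)\bmod \mathfrak m^{d-2}.$$
After multiplication by $\tau^{-d}e^{-\tau x}$, these elements tend, as $\tau\to\infty$, to the basis $x^a(y-x^2)^b$ of $\mathcal O/\mathfrak m^{d-2}$. We can therefore fix $\tau$ so that $PT'_0$ is injective on $\operatorname{Ker}T_0$.

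If $T_\varepsilon$ were singular for every $\varepsilon$, it would have a kernel vector $g+\varepsilon\tilde g+\cdots$ with $g\ne0$. Then $T_0g=0$ and $T_0'g+T_0\tilde g=0$. This gives $PT_0'g=0$, a contradiction.

(b) Suppose that $\Phi$ exists. It is non zero, since webs of rank $0$ exist. We first show that its order is at most $d$.

The $h$-jets of $(F_i)$ form a space of dimension $d\beta_h$, where $\beta_h=h(h+3)/2$. Let $Z_h$ be the Zariski closure of the set of $h$-jets of webs having an abelian relation with some $g_i'(0)\ne0$. For such a web,
$$F_i=g_i^{-1}\Big(-\sum_{j\ne i}g_j(F_j)\Big).\tag{6}$$
Hence $\dim Z_h\le(d-1)\beta_h+dh$. Moving the base point and passing to the limit shows that $Z_h$ contains the $h$-jet of every web of positive rank.

Let $A$ be an irreducible factor of $\Phi$ of order $\kappa\ge2$. It divides none of its non zero partial derivatives, nor the first order polynomial whose non vanishing defines non singular webs with finite slopes. So there is a $\kappa$-jet of such a web at which $A=0$ and the order $\kappa$ symbol of $A$ with respect to some $F_i$ is non zero. In suitable linear coordinates $(x',y')$, the equation $A=0$ can be solved for $\partial_{x'}^\kappa F_i$ near this jet.

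Let $h\ge\kappa$. By the Cauchy–Kowalevski theorem, the Taylor coefficients of order at most $h$ of a solution can be prescribed freely in an open set, except for the coefficients of $F_i$ of degree at least $\kappa$ in $x'$. The number of these exceptions is
$$\binom{h-\kappa+2}{2}=\beta_h-\kappa h+\binom{\kappa-1}{2}.$$
All these solutions satisfy $\Phi=0$, so they have positive rank. Thus
$$(d-1)\beta_h+\kappa h-\binom{\kappa-1}2\le\dim Z_h\le(d-1)\beta_h+dh .$$
Letting $h\to\infty$ gives $\kappa\le d$.

Now take any web. The space $\operatorname{Ker}M_{d-1}(0)$ maps onto $\operatorname{Ker}M_1(0)$, which has dimension $d-2\ge2$. By Proposition 1, the elements that lift to $\operatorname{Ker}M_d(0)$ are those annihilated by $k(0)$, and they form a subspace of codimension at most $1$. So there are polynomials $g_j$ without constant term such that $\sum_j g_j(F_j)\in\mathfrak m^{d+1}$ and some $g_i'(0)\ne0$.

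Redefining $F_i$ by (6) gives a web of positive rank with the same $d$-jet. Hence $\Phi$ vanishes on the $d$-jet of every web, and $\Phi=0$. This is a contradiction. ∎

**• The successive ranks.** Put $\eta_j=\operatorname{rank}K_j-\operatorname{rank}K_{j-1}$, with $\operatorname{rank}K_{-1}=0$. By Proposition 1 these numbers are invariants of the web. Their sum is $s=\pi_d-r$.

**Theorem 4.** *For every planar $d$-web with $s>0$, there are integers $\mu_1>\dots>\mu_q>0$ with sum $s$ such that*
$$\sum_{j\ge0}\eta_jt^j=\sum_{b=1}^q t^{b-1}(1+t+\dots+t^{\mu_b-1}).\tag{7}$$
*Conversely, every such sequence $(\mu_b)$ comes from a $d$-web of rank $\pi_d-s$, for every $d\ge2s+1$.*

*Proof.* In the plane, the ideal $I$ is generated by one form $\Pi$ of degree $d$. So $J=\Pi J'$ for a graded ideal $J'$, and (4) gives $\eta_j=\dim(S/J')_j$. By Macaulay's theorem [9], $J'$ has the same Hilbert function as a lexicographic ideal. In two variables and finite colength, such an ideal has the form $(\xi_1^q,\xi_1^{q-1}\xi_2^{\mu_q},\dots,\xi_2^{\mu_1})$ with $\mu_1>\dots>\mu_q>0$. This gives (7).

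For the converse, put $\nu=d-1\ge2s$, $j_0=0$ and $j_b=\mu_1+\dots+\mu_b$. For small $\varepsilon\ne0$, the operator
$$P=\partial_x^\nu+\partial_y^\nu+\varepsilon\sum_{b=1}^q\partial_x^{j_b}\partial_y^{\nu-j_b}$$
is a product of $\nu$ pairwise independent constant vector fields. Let $\mathcal W$ consist of their foliations and the level sets of $u=xy$, near a general point. (The case $\varepsilon=0$ is a known web of maximal rank, *cf.* [10].)

Use the coordinates $u$ and $v=y/x$. Write $(\lambda)_j=\lambda(\lambda-1)\cdots(\lambda-j+1)$. Then $P(u^\lambda)=y^{-\nu}u^\lambda L$, where
$$L=\sum_{b=0}^q\phi_b(v)B_b(\lambda),\qquad B_b=(\lambda)_{j_b}(\lambda)_{\nu-j_b},$$
with $\phi_0=1+v^\nu$ and $\phi_b=\varepsilon v^{j_b}$ for $b\ge1$.

The relations among the $\sigma_\alpha$ are the differential operators over $\mathbb K$ that kill all first integrals of $\mathcal W$. Testing on exponentials for the parallel foliations, and on the $u^\lambda$ for the last one, shows that these are the operators $A\,y^\nu P$ with $A(u^\lambda L)=0$.

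Let $G_w\subset\mathbb K[\lambda]$ be the $\mathbb K$-span of the $\lambda^a\partial_v^bL$ with $a+b\le w$. Writing $A$ in terms of $u\partial_u$ and $\partial_v$ gives
$$\dim J_{\le d+j}=\binom{j+3}2-\dim G_{j+1}.$$
Since $\dim I_{\le d+j}=\binom{j+2}2$, we obtain
$$\eta_0+\dots+\eta_j=\dim G_{j+1}-(j+2).\tag{8}$$

The $\phi_b$ are linearly independent over $\mathbb C$. Using Wronskians with respect to $v$, we can therefore define
$$L_b=\frac{\operatorname{Wr}(\phi_0,\dots,\phi_{b-1},L)}{\operatorname{Wr}(\phi_0,\dots,\phi_{b-1},\phi_b+\dots+\phi_q)}\qquad(0\le b\le q).$$
Each $L_b$ is a $\mathbb K$-combination of $B_b,\dots,B_q$. Its coefficients have sum $1$, and the coefficient of $B_b$ is non zero. Also, $G_w$ is spanned by the terms $\lambda^aL_b$ of *weight* $a+b\le w$.

For $b\ge1$, the difference $L_b-L_{b-1}$ is a combination of the $B_c-B_{c-1}$ with $c\ge b$. Each $B_c/B_{c-1}$ is a quotient of two monic polynomials of degree $\mu_c\le\mu_b$. Therefore
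$$\lambda^aL_b\in\lambda^aL_{b-1}+\sum_{c\ge b-1}\mathbb K[\lambda]_{<a}\,L_c\qquad(a\ge\mu_b).\tag{9}$$

Call $\lambda^aL_b$ *standard* if $b=0$ or $a<\mu_b$. Starting from $\lambda^{\mu_b}L_b$, apply (9) repeatedly to the non standard terms of index at least $b$. The process stops, since the pair (exponent, index) decreases lexicographically. What remains are terms $\lambda^aL_{b-1}$ with $a\le\mu_b$, and standard terms of index $c\ge b$. All of them have weight less than $\mu_b+b$, because $\mu_c+c\le\mu_b+b$. Multiplying by powers of $\lambda$ and using induction on the weight, we see that $G_w$ is spanned by the standard terms of weight at most $w$.

The standard terms are linearly independent. Indeed, as $2s\le\nu$, the ideal $(L_0,\dots,L_q)=(B_0,\dots,B_q)$ of $\mathbb K[\lambda]$ is generated by $(\lambda)_{\nu-s}$. Since $L_0$ has degree $\nu$, the quotient of this ideal by $(L_0)$ has dimension $s$. It is spanned by the $s$ standard terms with $b\ge1$, which are therefore a basis of it.

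By (8), $\eta_j$ is the number of pairs $(a,b)$ with $1\le b\le q$, $0\le a<\mu_b$ and $a+b=j+1$. This is (7). ∎

Taking $q=1$ shows that the upper bound in Theorem 2(a) is attained at every order for each rank $r\ge\pi_d-\frac12(d-1)$, as it is for $r=0$. We do not know whether it is attained for every intermediate rank.
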